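# THE RANGE OF VALIDITY OF GUERRA'S OVERLAP IDENTITIES IN THE SHERRINGTON-KIRKPATRICK MODEL

Claude

*Autonomous unpublished manuscript*

## ABSTRACT.

We determine the range of temperatures in which Guerra's two overlap identities hold for the Sherrington-Kirkpatrick model with $N$ spins and no external field. Errors are measured relative to the variance of the squared overlap, so that the identities keep their content when this variance tends to zero. They hold uniformly for all inverse temperatures $\beta\ge1+\lambda_NN^{-1/3}$, down to zero temperature, if and only if $\lambda_N\to\infty$. We give rates, and extend the near critical estimate to any number of replicas. As a byproduct, we obtain a cubic exponential tail for the overlap at the critical point.

## 1. INTRODUCTION.

Guerra [1] proved that the overlaps of the Sherrington-Kirkpatrick model satisfy

$$\langle q_{12}^2q_{23}^2\rangle=\tfrac12\langle q_{12}^4\rangle+\tfrac12\langle q_{12}^2\rangle^2,\tag{1}$$

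$$\langle q_{12}^2q_{34}^2\rangle=\tfrac13\langle q_{12}^4\rangle+\tfrac23\langle q_{12}^2\rangle^2,\tag{2}$$

for almost every $\beta$, as $N\to\infty$ along a subsequence. Identities for more replicas followed in [2,3]. Panchenko removed the exceptional temperatures [4], and showed that the identities for all functions of the overlap imply ultrametricity [5]. Recently, Aronow and Lopatto [6] proved this full family for the unperturbed model.

These are limit theorems at a fixed temperature. Suppose instead that $\beta\to1$ or $\beta\to\infty$ together with $N$. Then the variance

$$V=\langle q_{12}^4\rangle-\langle q_{12}^2\rangle^2$$

tends to zero, and (1,2) hold for a trivial reason. Their real content is that two correlation coefficients equal $1/2$ and $1/3$. Accordingly, let $\Delta_1,\Delta_2$ be the left sides minus the right sides of (1,2), and consider the relative error

$$\mathcal E_N(\beta)=\frac{|\Delta_1|+|\Delta_2|}{V}.$$

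The coefficient $G=\frac13+\Delta_2/V$ was proposed in [7] as an indicator of the spin glass transition, and its finite size scaling was studied numerically in [8]. Ritort and Sales [9] conjectured that $G=1/3$ in a spin glass phase even when $V$ vanishes. They also argued that $G\to1/3$ at zero temperature in a finite system.

We prove that, for any sequence $\lambda_N\ge0$,

$$\sup_{\beta\ge1+\lambda_NN^{-1/3}}\mathcal E_N(\beta)\to0\qquad\text{if and only if}\qquad\lambda_N\to\infty.\tag{3}$$

Thus the identities set in as soon as one leaves the critical window. For bounded $\beta$ the relative error is at most a negative power of $N^{1/3}(\beta-1)$. For large $\beta$ it is at most $C/\beta$, for every $N\ge2$. The absolute error never exceeds $4/(\beta^2N)$.

The positivity of the energy fluctuations, used in [1], has precision $1/N$. This is too coarse near the window, where $V$ is about $N^{-4/3}$. We apply positivity instead to the *mean energy of the configurations correlated with a given replica*, in which most of the Gaussian noise averages out. A cavity identity then moves the inequality from these configurations to the replica itself. This identity is a rigorous counterpart of the rotation invariance of the cubic replica action, familiar in physics.

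Several tools come from earlier work. The cavity interpolation is Talagrand's [10]. Our bounds on the size of the overlap rest on the comparison with the spherical model due to Du and Huang [11], who found the critical scale $N^{-1/3}$ and also exploit log-concavity. The critical overlap law and the free energy near the window are studied in [12,13].

Section 2 fixes the notation and collects inequalities valid for every $N$. Section 3 determines the size of the overlap, and Section 4 bounds $V$ from below. The identities are proved in Section 5. Open questions are left to Section 6.

## 2. OVERLAP AVERAGES AND REPLICA SUMS.

Let $W$ be a symmetric $N\times N$ matrix with independent centered Gaussian entries, of variance $1/N$ above the diagonal and $2/N$ on it. For $\sigma\in\{\pm1\}^N$ put

$$H(\sigma)=-\tfrac12\,\sigma\cdot W\sigma,\qquad Z(\beta)=2^{-N}\sum_\sigma e^{-\beta H(\sigma)}.$$

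The diagonal only shifts $H$, so the Boltzmann state $\omega$ is the one in [1]. We write $\Omega$ for the state of the replicas, $\langle\cdot\rangle=E\,\Omega(\cdot)$, and $P$ for the corresponding probability. The overlaps are $q_{ab}=\sigma^a\cdot\sigma^b/N$, and the covariance of $H$ is $Nq^2/2$. Set

$$\bar q=\langle q_{12}^2\rangle^{1/2},\qquad\kappa=\frac2{\beta^2N},$$

$$A=\langle q_{12}^4\rangle-4\langle q_{12}^2q_{23}^2\rangle+3\langle q_{12}^2q_{34}^2\rangle=3\Delta_2-4\Delta_1.$$

Besides the usual, or *plain*, replicas, Section 5 needs a second kind. Fix a positive function $z$. Given $W$ and the plain replica $\sigma^1$, a *tilted* replica is drawn from $\omega$ reweighted by $z(\sigma^1\cdot\sigma/N)$, independently of all the others.

Sums over replica labels have the following meaning. Let the labels run over $n$ plain and $m$ tilted replicas. By symmetry, the average of an expression containing such sums is a polynomial in $n,m$, and we take its value at $n=m=0$.

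Concretely, suppose that $k$ plain and $l$ tilted replicas are already present, replica 1 being always counted. Then $\sum_c$ has one term for each of them, a new plain replica with coefficient $-k$, and a new tilted replica with coefficient $-l$. Each such average is therefore a finite combination of ordinary averages. The sums can be reduced in any order, algebraic identities valid for all $n,m$ can be used, and $\sum_c1=0$.

If the Boltzmann weights are multiplied by $e^{\theta Y(\sigma)}$, direct differentiation gives $\partial_\theta\Omega(F)=\Omega(F\sum_cY(\sigma^c))$. Define

$$h_a=\bar q^2-1-\frac{2H(\sigma^a)}{\beta N},\qquad\nu_a=\sum_{c\ne a}(q_{ac}^2-\bar q^2).$$

For a function $F$ of the spins, Gaussian integration by parts now reads

$$\langle h_aF\rangle=\langle\nu_aF\rangle,\qquad\langle h_ah_bF\rangle=\langle(\kappa q_{ab}^2+\nu_a\nu_b)F\rangle,\tag{4}$$

$$\frac{\partial}{\partial\beta^2}\langle F\rangle=\frac N4\Big\langle F\sum_{c\ne c'}q_{cc'}^2\Big\rangle.\tag{5}$$

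Reducing the sums, we find

$$\langle\nu_1\rangle=0,\quad\langle\nu_1^2\rangle=2\Delta_1,\quad\langle\nu_1\nu_2\rangle=2A+2\Delta_1,\quad\partial_\beta\bar q^2=\beta NA.\tag{6}$$

**Theorem 1.** *We have $\Delta_1\le0$. Moreover, let $I$ be a set of overlap values, $p=P(q_{12}\notin I)$, and $w=\omega\{\sigma^2:q_{12}\in I\}$, a function of $W$ and $\sigma^1$. Then*

$$P(w\le y)\le8p\,y^{1-p},\qquad0<y\le\tfrac12.\tag{7}$$

To see this, take a function $k$ of the overlap and put $L(\theta)=\langle1/\omega(e^{\theta k(q_{12})})\rangle$, where $\omega$ acts on $\sigma^2$. By gauge invariance we can fix $\sigma^1=\mathbf 1$, and

$$L(\theta)=2^NE\,\frac{e^{-\beta H(\mathbf 1)}}{\sum_\sigma e^{-\beta H(\sigma)+\theta k(\mathbf 1\cdot\sigma/N)}}.$$

The integrand, including the Gaussian density, is log-concave in $(W,\theta)$. Marginals of log-concave functions are log-concave by Prékopa's theorem [14], so $L$ is log-concave. For $k(q)=q^2$, the inequality $L''(0)\le L'(0)^2$ says that $\Delta_1\le0$.

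For $k=-1_{I^c}$ and $y=e^{-\theta}$, we have $L'(0)=p$. Hence

$$\Big\langle\frac{(1-w)y}{(w+(1-w)y)^2}\Big\rangle=L'(\theta)\le pL(\theta)\le py^{-p}.$$

The fraction is at least $1/(8y)$ when $w\le y$, and (7) follows.

**Theorem 2.** *For every $N$, the function $\beta\bar q^2$ is nondecreasing in $\beta>0$, and*

$$|\Delta_1|+|\Delta_2|\le2A+2\kappa\bar q^2\le\frac4{\beta^2N}.\tag{8}$$

As in [1], we use that the variance of $\omega(h)$ and the mean thermal variance of $h$ are nonnegative. By (4,6), this means

$$\kappa\bar q^2+2A+2\Delta_1\ge0,\qquad\kappa(1-\bar q^2)-2A\ge0.$$

With Theorem 1, we get $0\le-\Delta_1\le A+\kappa\bar q^2/2$. Also, $\Delta_2=(A+4\Delta_1)/3$ lies between $\Delta_1-\kappa\bar q^2/6$ and $A/3$. This gives (8). Finally, $\partial_\beta\bar q^2=\beta NA\ge-\bar q^2/\beta$.

Without an external field the overlaps have random signs. The next statement aligns them.

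**Theorem 3.** *Let $\omega$ be any random probability on a finite set of Euclidean vectors $x$, let $q_{12}=x^1\cdot x^2$, and let $r>0$. There is a function $\tau(x)=\pm1$, determined by $\omega$, such that, with $\tau_a=\tau(x^a)$ and a numerical constant $C$,*

$$\langle(q_{12}-r\tau_1\tau_2)^2\rangle\le Cr^{-2}\langle(q_{12}^2-r^2)^2\rangle.\tag{9}$$

Let $K=\omega(x\otimes x)$ have eigenvalues $v_1\ge v_2\ge\dots$. Put $T=\omega(x^{\otimes4})$ and $\pi=\Omega(q_{12}^2)=\sum v_j^2$. In the Hilbert-Schmidt norm,

$$\|T-K\otimes K\|^2=\Omega(q_{12}^4)-2\Omega(q_{12}^2q_{13}^2)+\pi^2\le\operatorname{Var}_\Omega(q_{12}^2).\tag{10}$$

Exchanging the second and third indices leaves $T$ fixed, and moves $K\otimes K$ by a squared distance $2(\pi^2-\sum v_j^4)$. By the triangle inequality,

$$\pi\sum_{j\ge2}v_j^2\le\pi^2-\sum_jv_j^4\le2\operatorname{Var}_\Omega(q_{12}^2).$$

We use this when $\pi\ge r^2/2$. The opposite event has probability at most $4r^{-4}\langle(q_{12}^2-r^2)^2\rangle$, and on it $\sum v_j^2\le r^2/2$. Thus $E\sum_{j\ge2}v_j^2$ is bounded by the right side of (9).

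Let $x_1$ be the component of $x$ along the first eigenvector, and let $\tau$ be its sign, with $\operatorname{sign}0=1$. The difference $R=q_{12}-x^1_1x^2_1$ has $\Omega(R^2)=\sum_{j\ge2}v_j^2$. Since $|q_{12}-r\tau_1\tau_2|\le2|R|+|q_{12}^2-r^2|/r$, we obtain (9).

We close this section with the cavity interpolation. Write $e_a=\sigma_N^a$ and $q^-_{ab}=q_{ab}-e_ae_b/N$. Let $r\in[0,1]$, and let $\tau$ be a sign depending only on the first $N-1$ spins and their mutual couplings. For $t\in[0,1]$, replace the field acting on $\sigma_N$ by

$$\sqrt t\,\sum_{j<N}W_{jN}\sigma_j+\sqrt{(1-t)r}\;g\,\tau(\sigma),$$

where $g$ is a new unit Gaussian. The resulting averages obey

$$\frac d{dt}\langle F\rangle_t=\langle F\,\mathcal V\rangle_t,\qquad\mathcal V=\frac{\beta^2}2\sum_{c\ne c'}e_ce_{c'}(q^-_{cc'}-r\tau_c\tau_{c'}).\tag{11}$$

By Gronwall's lemma, for $F\ge0$ and $t,t'\in[0,1]$,

$$\langle F\rangle_t\le C\langle F\rangle_{t'},\tag{12}$$

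where $C$ depends only on the number of replicas and on an upper bound for $\beta$.

## 3. THE SIZE OF THE OVERLAP.

From now on we fix $B\ge2$, and put

$$\varepsilon=\beta-1,\qquad\lambda=N^{1/3}\varepsilon.$$

The positive constants $c,C,\lambda_0$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $B$ and on the degrees and numbers of replicas involved. They never depend on $N$ or $\beta$. If $\beta\le B$ and $\lambda$ is large, then $N$ is large.

**Theorem 4.** *At $\beta=1$, we have $P(|q_{12}|\ge u)\le Ce^{-cNu^3}$ for all $u\ge0$.*

**Theorem 5.** *For $\beta\le B$ and $\lambda\ge\lambda_0$, we have $c\varepsilon\le\bar q\le C\varepsilon$, and*

$$P(|q_{12}|\ge y\varepsilon)\le e^{-\lambda^3y^2}\qquad\text{for }y\ge C.\tag{13}$$

Theorem 4 strengthens the tail $e^{-cN^{1/3}u}$ of [11]. It is observed in [15, Appendix C] that the earlier tail bounds do not suffice to control the overlap across a window of width $N^{-1/3}$.

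Let $Z^s(\beta)$ be the average of $e^{\beta Nx\cdot Wx/2}$ over the unit sphere, and let $X=Z(1)/Z^s(1)$. Let $\zeta_1\ge\zeta_2\ge\dots$ be the eigenvalues of $W$, and $g_N(\zeta)=N^{-1}\sum_j(\zeta-\zeta_j)^{-1}$. We use four known results.

(a) Du and Huang [11, Theorems 1.3 and 1.7] prove that $E(X-1)^2\lesssim N^{-1/3}$. They also prove that $\log Z(1)$ has variance $\frac16\log N+O(1)$ and is asymptotically normal around $\frac N4-\frac1{12}\log N$. In particular, $E\log Z(1)\ge\frac N4-C\log N$.

(b) Chen [16, Theorem 1] proves that $\theta^{-1}\log Ee^{\theta F}$, extended by $EF$ at $\theta=0$, is convex on $\mathbb R$ when $F$ is a convex Lipschitz function of a Gaussian vector.

(c) Ledoux and Rider [17, Theorem 1] give $P(|\zeta_1-2|>\delta^2/2)\le Ce^{-cN\delta^3}$ for $0<\delta\le1$.

(d) The local law of Bourgade, Mody and Pain [18, Theorem 1.1] implies that, for small $\delta$, all $k\ge1$, and $\zeta=2+i\delta^2$,

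$$E\Big|g_N(\zeta)-\tfrac12\big(\zeta-\sqrt{\zeta^2-4}\big)\Big|^k\le\Big(\frac{Ck}{N\delta^2}\Big)^k.$$

*The spherical model.* Let $C_0N^{-1/3}\le\delta\le\delta_0$, with $C_0$ large and $\delta_0$ small. The deterministic term in (d) is $1-\delta(1+i)/\sqrt2+O(\delta^2)$. By (c), (d) and Markov's inequality with $k=cN\delta^3$, there is an event $\mathcal G_\delta$ of probability at least $1-Ce^{-cN\delta^3}$ on which

$$|\zeta_1-2|\le\delta^2/2,\qquad1-\operatorname{Re}g_N(\zeta),\ \ |\operatorname{Im}g_N(\zeta)|\ \in\ [0.69\,\delta,\,0.72\,\delta].$$

On this event, put $\gamma=2+4\delta^2$ and $\Sigma=(N(\gamma-W))^{-1}$. For $x\ge-1/2$ we have

$$\frac{-4}{x^2+1}\le\frac1{x+4}-\frac x{x^2+1}\le\frac{6/7}{x^2+1},\qquad\frac1{17}\le\frac{x^2+1}{(x+4)^2}\le1.$$

Applying these inequalities to $x=(2-\zeta_j)/\delta^2$, we get

$$1-4\delta\le\operatorname{tr}\Sigma\le1-\frac\delta{20},\qquad\frac1{25}\le N\delta\operatorname{tr}\Sigma^2\le1,\qquad\frac15\le N\delta^2\|\Sigma\|\le\frac13.\tag{14}$$

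Let $y$ be a centered Gaussian vector with covariance $\Sigma$. Conditioned on $|y|^2=1$, it has the spherical Boltzmann law at $\beta=1$. In polar coordinates, the density $\chi$ of $|y|^2$ satisfies

$$\frac{\chi(\beta)}{\chi(1)}=\beta^{N/2-1}e^{-N\gamma(\beta-1)/2}\,\frac{Z^s(\beta)}{Z^s(1)}.\tag{15}$$

Work in the eigenbasis. By (14) and Chebyshev's inequality, $\sum_{j\ge2}y_j^2$ lies in $(1-5\delta,1)$ with probability at least $1/2$. The density of $y_1^2$ on $(0,5\delta)$ is at least $c\sqrt{N\delta}\,e^{-CN\delta^3}$. Hence $\chi(1)$ has a lower bound of the same form.

Next take any Gaussian vector with arbitrary mean and covariance at least $\Sigma$. Put $v=1/(N\delta^2)$. The characteristic function of its squared norm has modulus at most

$$\det(1+4\theta^2\Sigma^2)^{-1/4}\le(1+4\theta^2v^2)^{-\operatorname{tr}\Sigma^2/(4v^2)}\le(1+4\theta^2v^2)^{-1}.$$

So the density $\tilde\chi$ of its squared norm is at most $N\delta^2$, and

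$$\sup\tilde\chi\le e^{CN\delta^3}\chi(1).\tag{16}$$

Let $x,x'$ be spherical replicas at $\beta=1$. A linear tilt only changes the mean of $y$. By (16), the average of $e^{N\delta^2x\cdot x'}$ over $x$ is therefore at most

$$e^{CN\delta^3}\exp(N^2\delta^4\,x'\cdot\Sigma x'/2).$$

The last factor is a tilt that increases the covariance. Its Gaussian average is $\det(1-N^2\delta^4\Sigma^2)^{-1/2}\le e^{N\delta^3}$. Using (16) again, we find that the average of $e^{N\delta^2x\cdot x'}$ over both replicas is at most $e^{CN\delta^3}$. Choosing $\delta=u/(C+1)$ and averaging over $W$, we obtain

$$P^s(|x\cdot x'|\ge u)\le Ce^{-cNu^3}\tag{17}$$

for all small $u$. The bound is trivial when $Nu^3$ is bounded.

*Proof of Theorem 4.* We have $EZ(1)=EZ^s(1)=e^{N/4}$. Statement (b) at $\theta=-1,0,1$, together with (a), gives

$$E\big(e^{N/4}/Z(1)\big)\le N^C.\tag{18}$$

Markov's inequality for $1/Z$ and for $Z^s$ yields $P(X<y)\le2N^C\sqrt y$. For $y\le1/2$, statement (a) also yields $P(X<y)\lesssim N^{-1/3}$. A weighted geometric mean of the two bounds is free of $N$:

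$$P(X<y)\le Cy^c,\qquad\text{and hence}\qquad E\log X\ge-C.\tag{19}$$

Let $p_N$ be the law of the overlap of two uniform spin configurations, and $\rho_N$ its density for two uniform points of the sphere. By rotation invariance, as in [11, Lemma 2.1],

$$E\big(X^2\Omega(q_{12}=q)\big)=p_N(q)\mathcal J(q),\qquad\mathcal J(q)=E\,\frac{e^{N((1+q)W_{11}+(1-q)W_{22})/2}}{Z^s(1)^2},$$

and $\rho_N\mathcal J$ is the density of $x\cdot x'$ under $P^s$.

The function $\mathcal J$ is even and convex, so it increases on $[0,1]$. Stirling's formula gives $p_N(q)\le Ce^{Nq^4}\int_q^{q+1/N}\rho_N$ for $0\le q\le1/2$. Therefore (17) implies, for $u$ below a small constant $u_0$,

$$E\big(X^2\Omega(u\le|q_{12}|\le2u)\big)\le Ce^{16Nu^4-cNu^3}\le Ce^{-cNu^3/2}.$$

Splitting according to whether $X<y$, we get

$$P(u\le|q_{12}|\le2u)\le Cy^c+Cy^{-2}e^{-cNu^3/2}.$$

Optimizing in $y$ gives a bound of the required form.

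For larger overlaps, $p_N(q)\le e^{-Nq^2/2-Nq^4/12}$ gives

$$E\big(Z(1)^2\Omega(|q_{12}|\ge u_0)\big)\le(N+1)e^{N/2-Nu_0^4/12}.$$

With (18), this yields $P(|q_{12}|\ge u_0)\le Ce^{-cN}$. A dyadic sum completes the proof.

*Proof of Theorem 5.* We use the quadratic coupling argument of Guerra and Toninelli [19], in the form due to Latała (see [10]). For $F=e^{\theta Nq_{12}^2}$ with $\theta\ge0$, we have $\langle Fq_{34}^2\rangle\le\langle Fq_{12}^2\rangle$. So (5) gives $\partial\langle F\rangle/\partial\beta^2\le2\,\partial_\theta\langle F\rangle$. By Theorem 4,

$$\big\langle e^{(\beta^2-1)Nq_{12}^2}\big\rangle_\beta\le\big\langle e^{3(\beta^2-1)Nq_{12}^2}\big\rangle_{\beta=1}\le e^{C\lambda^3}.$$

This proves (13), and hence $\bar q\le C\varepsilon$.

For the lower bound, let first $\varepsilon\le1/3$, and put

$$\Xi=\log\frac{Z^s(\beta)}{Z^s(1)}-\frac N4(\beta^2-1).$$

On $\mathcal G_\delta$, formulas (15,16) give

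$$\Xi\le-\frac{N\varepsilon^3}8+2N\delta^2\varepsilon+CN\delta^3\le-\frac{N\varepsilon^3}{16}+C'N\delta^3.$$

We integrate this tail estimate over $\delta$, and use $\Xi\le N\|W\|$ outside $\mathcal G_{\delta_0}$. The result is $E\,\Xi\le C-N\varepsilon^3/16$.

Since $Z^s$ is the average of $Z$ over rotations of $W$, Jensen's inequality gives $E\log Z(\beta)\le E\log Z^s(\beta)$. At $\beta=1$, the reverse inequality holds up to a constant by (19). Finally, $\partial_\beta E\log Z=\frac12\beta N(1-\bar q^2)$. Thus

$$\frac N2\int_1^\beta\beta'\bar q^2(\beta')\,d\beta'\ge\frac{N\varepsilon^3}{16}-C.$$

The integrand is nondecreasing by Theorem 2, so $\bar q\ge c\varepsilon$ when $\lambda\ge\lambda_0$. The same monotonicity covers $4/3\le\beta\le B$.

## 4. LOWER BOUNDS ON THE FLUCTUATIONS.

The first bound is a finite volume form of the de Almeida-Thouless instability. It is related to Chatterjee's bound $\langle|q_{12}|^3\rangle\ge c/N$ at $\beta=1$ [10, Proposition 11.7.6].

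**Theorem 6.** *For $\beta\le B$ and $\lambda\ge\lambda_0$, we have $V\ge c\,\varepsilon^2N^{-2/3}$.*

Suppose that $V\le\bar q^2s^2$, where $s=\alpha N^{-1/3}$. We reach a contradiction when $\alpha$ is a small constant and $\lambda$ is large in terms of $\alpha$. The constants below do not depend on $\alpha$. By Theorem 5, $\beta^2-1\lesssim\bar q$ and $s/\bar q\lesssim1/\lambda$.

Use (11) with $r=\bar q$. Take for $\tau$ the sign provided by Theorem 3 for the state of the first $N-1$ spins at $t=0$, with overlaps $q^-$. All the expressions that we expand are even in each replica, so we may replace $\sigma^a$ by $\tau_a\sigma^a$.

After this change, put $y_{ab}=q_{ab}^--\bar q$, and let $D$ be the largest $|y_{ab}|$ among the replicas involved. From (9), (12) and (13),

$$\langle D^2\rangle_t\lesssim s^2,\qquad\langle D^3\rangle_t\lesssim\varepsilon s^2+\varepsilon^3e^{-\lambda^3}\lesssim\bar qs^2.$$

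At $t=0$, the $e_a$ are independent of the other spins. Given $g$, they are independent with mean $m=\tanh(\beta\sqrt{\bar q}\,g)$. Put $a=Em^2$ and $b=E(1-m^2)^2\ge c$. The Gaussian Poincaré inequality and $\tanh^2x\ge x^2-x^4$ give

$$0\le\beta^2\bar qb-a\lesssim\bar q^2.\tag{20}$$

Let $F$ be a function of the $q^-$ with $|F|\le\bar q+D$. Taylor's formula in $t$ gives

$$\langle F\,(e_1e_3-q_{13}^-)\rangle=\langle F\,(a-\bar q+\mathcal L)\rangle_0+O(\bar qs^2),\tag{21}$$

$$\mathcal L=-y_{13}+\frac{\beta^2}2\sum_{c\ne c'}\big(\langle e_1e_3e_ce_{c'}\rangle_0-aq_{13}^-\big)y_{cc'}.$$

Here $\mathcal L=O(\bar qD)$, because $\beta^2-1$, $Em^2$ and $Em^4$ are all $O(\bar q)$.

For $F=q_{13}^-$, the left side of (21) is $O(1/N)$ by symmetry among the sites. Since $\langle q_{13}^-\rangle_0\ge\bar q/2$, we obtain

$$|a-\bar q|\lesssim\bar qs+\frac1{N\bar q}\lesssim\bar qs.\tag{22}$$

Now introduce

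$$\xi=q_{13}q_{24}-q_{14}q_{23},\qquad\psi=\tanh\frac\xi{\bar qs},$$

and let $\xi^-,\psi^-$ be the same functions of $q^-$. They change sign under each of the exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$. Hence $\langle\psi^-\rangle_0=0$. Moreover, $\langle\psi^-y_{cc'}\rangle_0$ has a common value $I$ for the pairs $13,24$, equals $-I$ for $14,23$, and vanishes for all other pairs.

We have $|I|\lesssim s$. Since $\xi^-=\bar q(y_{13}+y_{24}-y_{14}-y_{23})+O(D^2)$, we also have

$$4\bar qI=\langle\psi^-\xi^-\rangle_0+O(s^2)\ge-Cs^2.$$

Take $F=\psi^-q_{24}^-$ in (21). As $\langle F\rangle_0=I$, formulas (20,22) give

$$\langle\psi^-q_{24}^-(e_1e_3-q_{13}^-)\rangle=(\beta^2\bar qb-a)I+O(\bar qs^2)\ge-C\bar qs^2.\tag{23}$$

On the other hand, $\langle\psi\,q_{24}(e_1e_3-q_{13})\rangle=0$ by symmetry among the sites. We compare this average with (23). We have

$$N(\xi-\xi^-)=\bar q(e_1-e_2)(e_3-e_4)+O(D).$$

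Expand $\psi-\psi^-$ to first order, and evaluate the leading term at $t=0$ by means of (11). We find

$$-\langle\psi^-q_{24}^-(e_1e_3-q_{13}^-)\rangle=\frac{\bar q}{Ns}\Big[b\,\Big\langle\cosh^{-2}\frac{\xi^-}{\bar qs}\Big\rangle_0+O\Big(\frac s{\bar q}+\frac1{Ns}\Big)\Big].$$

Since $\langle|\xi^-|\rangle_0\lesssim\bar qs$, the square bracket is bounded below by a positive constant. With (23), this gives $\alpha^3=Ns^3\ge c$, which is false for small $\alpha$. Theorem 6 is proved.

Very low temperatures need a separate argument.

**Theorem 7.** *There are numerical constants $B_0,c>0$ such that $V\ge c/(\beta N)$ for all $\beta\ge B_0$ and $N\ge2$.*

Put $m_{ij}=\omega(\sigma_i\sigma_j)$, $a_i=N^{-1}\sum_jm_{ij}^2$ and $\pi=\Omega(q_{12}^2)$. In (10), keep only the entries whose first and third indices agree. This gives

$$V\ge N^{-4}E\sum_{i,j,l}(m_{jl}-m_{ij}m_{il})^2\ge N^{-1}E(\sqrt\pi-a_1)^2.\tag{24}$$

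As a function of the unit Gaussians $(\sqrt NW_{1j})_{j>1}$, the quantity $\tanh^{-1}m_{12}$ is odd and $\beta$-Lipschitz. By the Gaussian isoperimetric inequality, it lies in $[-1,1]$ with probability at least $P(|g|\le1/\beta)\ge c/\beta$. On this event,

$$|m_{1l}|+|m_{2l}|\le1+|m_{12}|\le1.8\qquad\text{for every }l.$$

By symmetry, $P(a_1\le0.9)\ge c/(2\beta)$.

Also, $\frac12\beta N(1-\bar q^2)=\langle-H\rangle\le E\max(-H)\le N$. So $\bar q^2\ge0.98$ for large $\beta$, and $P(\sqrt\pi<0.95)\le CV$ by Chebyshev's inequality. Now (24) gives $NV\ge c'/\beta-C'V$, which proves the theorem.

## 5. THE OVERLAP IDENTITIES.

Let $\beta\le B$ and $\lambda\ge\lambda_0$. We specify the tilted replicas by

$$z(q)=q^2+\eta,\qquad\eta=\lambda^{-1/2}\bar q^2.$$

The normalization of the tilt is $U+\eta$, where $U$ is the average of $q_{12}^2$ over $\sigma^2$. For a tilted replica $b$, put $\varphi_b=q_{1b}^2/z(q_{1b})$.

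For a fixed finite set of replicas of either kind, containing replica 1, define

$$u=1+\max_{c\ne c'}\frac{|q_{cc'}|}\varepsilon,\qquad D=\min_{\tau_c=\pm1}\ \max_{c\ne c'}|q_{cc'}-\bar q\tau_c\tau_{c'}|.$$

Notice that $D\lesssim u\varepsilon$. There is a constant $C_1$ such that, for every fixed $k$,

$$\langle u^k1_{u>C_1}\rangle\lesssim\lambda^{-3},\qquad\langle u^kD^2\rangle\lesssim V/\varepsilon^2.\tag{25}$$

Indeed, each tilt has density at most $Cu^2\lambda^{1/2}$, so the first bound follows from (13). For the second, we distinguish three events.

- The event $u>C_1$ contributes $O(\varepsilon^2\lambda^{-3})$, which is $O(V/\varepsilon^2)$ by Theorem 6.
- If $u\le C_1$ and $U\ge\bar q^2/2$, the densities are bounded, and Theorem 3 applies.
- If $u\le C_1$ and $U<\bar q^2/2$, then $D\lesssim\varepsilon$, and this event has probability at most $4V/\bar q^4$.

Call a monomial in the overlaps *even* if every replica label occurs in it an even number of times. By a *fluctuation* we mean a linear combination, with bounded coefficients, of finitely many fixed expressions

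$$\bar q^{\,2-j}(M-\bar q^{\,j}),\qquad M\text{ an even monomial of degree }j.$$

Each of these vanishes when $D=0$. Hence a fluctuation $f$ satisfies

$$|f|\lesssim u^k\varepsilon D,\qquad|\nabla f|\lesssim u^k\varepsilon,\tag{26}$$

where the gradient is taken in the overlaps. Here and below $k$ is a fixed exponent, which may grow from line to line. When its sum is reduced, each $\nu_a$ becomes a fluctuation.

The central step is that, under the weight $\varphi_b$, the sum $\nu_b$ can be replaced by $\nu_1$.

**Theorem 8.** *Assume $\varepsilon\le N^{-1/7}$. For distinct tilted replicas $b,b'$ and any fluctuation $f$,*

$$|\langle\varphi_b\varphi_{b'}(\nu_b-\nu_1)f\rangle|\lesssim\lambda^{-1/4}V.\tag{27}$$

Put

$$F=\frac{q_{1b}}{z(q_{1b})}\,\varphi_{b'}f,\qquad S=\sum_{c\ne1,b}(e_1e_c\,q_{cb}-q_{1c}\,e_ce_b).$$

By symmetry among the sites, $e_1e_c$ can be replaced by $q_{1c}$ and $e_ce_b$ by $q_{cb}$. Therefore

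$$\langle FS\rangle=0.\tag{28}$$

From (26) we have

$$|F|\lesssim\lambda^{1/4}u^kD,\qquad|\nabla F|\lesssim\lambda^{1/2}u^k,\qquad|S|\lesssim u\varepsilon.$$

We first replace $q$ by $q^-$ in $S$, in $F$ and in the tilt. The sum $S$ does not change. Since $|(\log z)'|\le\eta^{-1/2}$, the density of the replicas changes by a factor $1+O(\lambda^{1/4}/(N\varepsilon))$. The total error in (28) is $O(\lambda^{1/2}\varepsilon/N)$.

Next we apply (11) with $r=0$. The bounds (25) hold along the interpolation by (12). They also hold with $D+1/N$ in place of $D$, by Theorem 6. At $t=0$, the $e_c$ are independent fair signs, independent of the other spins. Let $P_j$ be the average of $S\mathcal V^j$ over these signs. It is homogeneous of degree $j+1$ in the $q^-$, and

$$\langle F^-S\rangle_1=\sum_{j=0}^3\frac{\langle F^-P_j\rangle_0}{j!}+O\big(\lambda^{1/4}\varepsilon^4\sqrt V\big).\tag{29}$$

The remainder comes from $|F^-S\mathcal V^4|\lesssim\lambda^{1/4}\varepsilon^5u^k(D+1/N)$.

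Let $R$ be the matrix of the $q^-_{cc'}$, with zero diagonal. For $c\ne c'$, the averages of $e_ce_{c'}\mathcal V$ and $e_ce_{c'}\mathcal V^2$ over the signs are $\beta^2R_{cc'}$ and $2\beta^4(R^2)_{cc'}$. Hence $P_0=P_1=0$, and

$$P_2=2\beta^4\sum_{c\ne1,b}\big((R^2)_{1c}R_{cb}-R_{1c}(R^2)_{cb}\big)=2\beta^4R_{1b}\big((R^2)_{bb}-(R^2)_{11}\big).$$

The last equality holds because $R$ commutes with $R^2$. Thus $P_2$ is $2\beta^4q_{1b}(\nu_b-\nu_1)$, evaluated at $q^-$.

Suppose that all off-diagonal entries of $R$ equal $\bar q$. Exchanging $e_1$ and $e_b$ then preserves $\mathcal V$ and changes the sign of $S$, so $P_j=0$. Consequently, the coefficients of the reduced polynomial $P_j$ add up to zero. In each of its monomials, exactly the labels $1$ and $b$ occur an odd number of times. It follows that $P_j$ vanishes whenever $R_{cc'}=\bar q\tau_c\tau_{c'}$, and

$$|P_j|\lesssim(u\varepsilon)^j(D+1/N).$$

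By (25), the term $j=3$ in (29) is $O(\lambda^{1/4}\varepsilon V)$. By (11), the same bound applies to $\langle F^-P_2\rangle_1-\langle F^-P_2\rangle_0$. Restoring $q$ in place of $q^-$ costs $O(\lambda^{1/2}\varepsilon/N)$ once more.

Since $Fq_{1b}=\varphi_b\varphi_{b'}f$, the left side of (27) is at most a constant times

$$\frac{\lambda^{1/2}\varepsilon}N+\lambda^{1/4}\varepsilon V+\lambda^{1/4}\varepsilon^4\sqrt V\ \lesssim\ \big(\lambda^{-1/2}+\lambda^{1/4}\varepsilon+\lambda^{1/4}\varepsilon^3N^{1/3}\big)V,$$

where we used Theorem 6. The assumption $\varepsilon\le N^{-1/7}$ gives $\varepsilon\le\lambda^{-3/4}$ and $\varepsilon^3N^{1/3}\le\lambda^{-1/2}$. This proves (27).

We can now sharpen the positivity bounds of [1].

**Theorem 9.** *There is $a>0$ such that, for every fluctuation $f$ of plain replicas,*

$$A\le C\lambda^{-a}V,\qquad\langle(\nu_1-f)^2\rangle\ge-C\lambda^{-a}V.\tag{30}$$

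We always have $A\le\kappa/2$, and $\langle(\nu_1-f)^2\rangle=\langle(h_1-f)^2\rangle-\kappa\ge-\kappa$. If $\varepsilon\ge N^{-1/7}$, Theorem 6 gives $\kappa/V\lesssim N^{-1/21}\lesssim\lambda^{-1/7}$, and (30) follows. So let $\varepsilon\le N^{-1/7}$.

Take tilted replicas $b,b'$ and plain replicas $2,3$. Given $W$ and $\sigma^1$, the pairs $(b,2)$ and $(b',3)$ are independent and have the same law. By (4),

$$0\le\langle\varphi_b\varphi_{b'}(h_b-h_2)(h_{b'}-h_3)\rangle=\langle\varphi_b\varphi_{b'}(\nu_b-\nu_2)(\nu_{b'}-\nu_3)\rangle+O(\varepsilon^2/N).$$

The four replicas are distinct, so no self-overlap multiplies $\kappa$. This is why the error is $O(\varepsilon^2/N)=O(N^{-1/3}V)$ rather than $O(1/N)$. Two applications of Theorem 8 now give

$$\langle\varphi_b\varphi_{b'}(\nu_1-\nu_2)(\nu_1-\nu_3)\rangle\ge-C\lambda^{-1/4}V.\tag{31}$$

Without the weights, the left side is $-2A$, by (6). It remains to remove them.

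We have $0\le1-\varphi_b\varphi_{b'}\le(1-\varphi_b)+(1-\varphi_{b'})$. Multiplication by $1-\varphi_b=\eta/z(q_{1b})$ turns $b$ into a plain replica, and leaves the factor $\varrho=\eta/(U+\eta)$. By (25,26), the error made in removing the weights is at most a constant times

$$\varepsilon^2\langle\varrho\,u^kD^2\rangle\lesssim\lambda^{-1/2}V+\varepsilon^4\langle\varrho\,1_{U<\bar q^2/2}\rangle+\varepsilon^4\lambda^{-3}.\tag{32}$$

The last term is $O(V/\lambda)$ by Theorem 6.

For the middle term, apply Theorem 1 with $I=\{q:q^2\ge\bar q^2/2\}$. Chebyshev's inequality gives $p\le4V/\bar q^4$. The Paley-Zygmund inequality and Theorem 5 give $1-p\ge\bar q^4/(4\langle q_{12}^4\rangle)\ge c$. Moreover, $U\ge w\bar q^2/2$, so $\varrho\le2\lambda^{-1/4}$ unless $w\le\lambda^{-1/4}$. By (7),

$$\langle\varrho\,1_{U<\bar q^2/2}\rangle\le2\lambda^{-1/4}\,\frac{4V}{\bar q^4}+8p\,\lambda^{-c/4}\lesssim\lambda^{-c/4}\,\frac V{\varepsilon^4}.$$

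Together with (31,32), this proves the first bound in (30).

For the second, start from $\langle\varphi_b\varphi_{b'}(h_b-f)(h_{b'}-f)\rangle\ge0$. This holds because $b,b'$ are independent with the same law, given $W$ and all the plain replicas. Then apply (4), Theorem 8 and (32) exactly as before.

We have arrived at the main result.

**Theorem 10.** *For every $B\ge2$ there are $a,C,\lambda_0>0$ such that, if $\beta\le B$ and $\lambda=N^{1/3}(\beta-1)\ge\lambda_0$, then*

$$\mathcal E_N(\beta)\le C\lambda^{-a}.\tag{33}$$

*In the same range, for every even monomial $M$ of degree $j$ in the overlaps of replicas $1,\dots,n$,*

$$\Big|\,n\langle Mq_{1,n+1}^2\rangle-\sum_{l=2}^n\langle Mq_{1l}^2\rangle-\langle M\rangle\langle q_{12}^2\rangle\Big|\le C_M\,\lambda^{-a}\,\bar q^{\,j-2}\,V.\tag{34}$$

*There are numerical constants $B_0,C',c,\lambda_1>0$ such that*

$$\mathcal E_N(\beta)\le C'/\beta\qquad\text{for all }\beta\ge B_0,\ N\ge2,\tag{35}$$

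$$\liminf_{N\to\infty}\ \sup_{\beta\ge1+\lambda N^{-1/3}}\mathcal E_N(\beta)\ge c\lambda^{-3}\qquad\text{for all }\lambda\ge\lambda_1.\tag{36}$$

*In particular, the equivalence (3) holds.*

The bound (33) follows from (8) and (30), since $\kappa\bar q^2\lesssim N^{-1/3}V$ by Theorem 6.

For (34), let $f=\bar q^{\,2-j}(M-\bar q^{\,j})$. The left side of (34) equals $\bar q^{\,j-2}|\langle\nu_1f\rangle|$. We have $\langle\nu_1^2\rangle=2\Delta_1\le0$, and $\langle f^2\rangle\lesssim V$ by (25,26). Hence (30), applied to $\theta f$ with $|\theta|\le1$, gives

$$2\theta\langle\nu_1f\rangle\le C(\theta^2+\lambda^{-a})V.$$

Choose $\theta=\pm\lambda^{-a/2}$, and rename the exponent.

The bound (35) follows from (8) and Theorem 7.

For (36), fix $\lambda$ and put $\varepsilon=\lambda N^{-1/3}$. By Theorem 5 with $B=2$, there is a constant $K$ such that, for large $N$, the quantity $\bar q^2$ increases by at least $\varepsilon^2$ between $\beta=1+\varepsilon$ and $\beta=1+K\varepsilon$. Since $\partial_\beta\bar q^2=\beta NA$, we have $A\ge c\varepsilon/N$ at some point of this interval. At that point $V\lesssim\varepsilon^4$ by (13), while $A\le4(|\Delta_1|+|\Delta_2|)$. This proves (36).

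Finally, suppose that $\lambda_N\to\infty$. By (33,35), the upper limit of the supremum in (3) is at most $C'/B$ for every large $B$, and so it is zero. If instead $\lambda_N$ is bounded along a subsequence, (36) keeps the supremum away from zero.

## 6. CONCLUSIONS AND OPEN QUESTIONS.

The coefficients $1/2$ and $1/3$ in (1,2) are valid uniformly from the edge of the critical window to zero temperature, and this range cannot be extended into the window. Throughout it, the sample to sample variance of $\Omega(q_{12}^2)$ is asymptotically one third of $V$. The proof uses neither the Parisi formula nor a limit law for the overlaps below the critical temperature.

We have not determined the best exponent in (33), which by (36) is at most $3$. The identities (34) concern the square of the overlap, and we make no claim about other functions of it, or about ultrametricity, when $\beta\to1$. It would also be interesting to treat the de Almeida-Thouless line in a uniform field, where the gauge invariance used in Theorem 1 is lost.
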